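# A short proof of the coherence theorem for conjoined conditionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilio and Sanfilippo proved that, under logical independence, a prevision assessment on all conjunctions of $n$ conditional events is coherent exactly when it lies in the convex hull of $2^n$ binary points. We prove this directly from the definitions, using one induction and a separating hyperplane. The same argument gives their two companion coherence theorems. We also determine the weakest logical hypothesis under which the characterization holds.

## 1. Previous work and what is new

The theorem in question is Theorem 15 of Gilio and Sanfilippo [3]. They had earlier treated $n=2$ in [1, Theorem 7] and $n=3$ in [2]. Two companion results in [3] characterize coherence when the "conditional constituents" are also assessed (Theorem 16), and show that each possible payoff vector of a coherent assessment is itself a coherent assessment (Theorem 17).

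The proof of necessity in [3] first develops an algebra of conjunctions of conditionals and their negations. It uses:

- a decomposition formula, proved by an induction with six cases and an equality theorem for conditional random quantities (Theorems 3, 7 and 8);
- a partition of unity by conditional constituents (Theorem 10);
- inclusion–exclusion and distributivity formulas (Theorems 11–13), which also rely on a Fréchet-type bound (Theorem 6).

The proof of sufficiency invokes a recursive criterion for coherence (Theorem 2). Theorem 17 then takes a separate extension argument.

Later work describes the coherent assessments on $n$ conditionals and their single full conjunction [4]. It also constructs a Boolean algebra of compound conditionals, with its probability, starting from a full conditional probability [5, 6]. I know of no proof of the general theorem simpler than the one in [3].

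**What is new** is the proof in Section 3. It uses none of the results above, and it needs no negations, conditional constituents, inclusion–exclusion or extension theorem. It proves Theorems 15 and 17 of [3] together. The remaining sections are supplements. Section 4 recovers Theorem 16 and the basic algebraic identities. Section 5 shows that our weakening of logical independence is optimal, a fact I have not found in the literature.

The geometric view of coherence is de Finetti's [7]. An induction placing payoff vectors in a polytope already occurs in the proof of [3, Theorem 6], for three coordinates and a tetrahedron. Our observation is that, applied to all coordinates at once, this induction takes one line and gives the whole theorem.

## 2. Definitions and statement

We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement. Events are subsets of a set $\Omega$ of possible worlds.

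Let $E_i|H_i$, for $i\in N=\{1,\dots,n\}$, be conditional events with $H_i\ne\emptyset$. Put $H_S=\bigcup_{i\in S}H_i$. At a world $\omega$, the indices of the *true* and the *void* conditionals form the disjoint sets

$$T=T(\omega)=\{i:\omega\in E_i\cap H_i\},\qquad V=V(\omega)=\{i:\omega\notin H_i\}.$$

The other conditionals are *false* at $\omega$.

**Conjunctions** ([3, Definition 4]). An *assessment* is a real vector $x=(x_S)_{S\subseteq N}$, where $x_S$ is the prevision, or price, of $C_S=\bigwedge_{i\in S}(E_i|H_i)$. We include the dummy coordinate $x_\emptyset=1$. The conjunction $C_S$ pays $0$ if some conjunct is false and $1$ if all are true. Otherwise it pays the price of the conjunction of its void conjuncts. That is,

$$C_S(\omega)=x_{S\cap V}\,[S\setminus V\subseteq T].\tag{1}$$

Its conditioning event is $H_S$. Outside $H_S$ it returns the price $x_S$, so the bet is called off. We call $C(\omega)=(C_S(\omega))_{S\subseteq N}$ the *payoff vector* at $\omega$.

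**Coherence** ([3, Definition 1]). Take a nonempty family $\mathcal J$ of nonempty subsets of $N$ and real stakes $s_S$. The gain is

$$G(\omega)=\sum_{S\in\mathcal J}s_S\,\bigl(C_S(\omega)-x_S\bigr).$$

These bets form a *Dutch book* if $G>0$ throughout $\bigcup_{S\in\mathcal J}H_S$. The assessment is *coherent* if there is no Dutch book. Reversing all stakes shows that this agrees with the two-sided condition $\min G\le0\le\max G$ on that union, which is used in [3].

**The polytope.** For $A\subseteq N$, define the binary point $b^A$ by $b^A_S=[S\subseteq A]$. Let

$$B_N=\operatorname{conv}\{b^A:A\subseteq N\}.$$

Apart from the dummy coordinate, this is the polytope $\mathcal I_{\mathcal B}$ of [3, Theorem 15].

We use the following condition.

> **(L)** For every $A\subseteq N$ there is a world $\omega_A$ with $V(\omega_A)=\emptyset$ and $T(\omega_A)=A$.

Logical independence of $E_1,\dots,E_n,H_1,\dots,H_n$ means that all combinations of their truth values are possible, so it implies (L).

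**Theorem 1.**

(a) *If $x$ is coherent, then $x\in B_N$, and $C(\omega)\in B_N$ for every world $\omega$.*

(b) *If (L) holds, then every $x\in B_N$ is coherent.*

*In particular, under logical independence, $x$ is coherent if and only if $x\in B_N$, and in that case every payoff vector is itself a coherent assessment.*

The last sentence is Theorems 15 and 17 of [3].

## 3. The proof

The only tool is strict separation: if $B\subset\mathbb R^d$ is nonempty, compact and convex, and $x\notin B$, then some $s$ satisfies $s\cdot(q-x)>0$ for all $q\in B$. (Take $s=z-x$, where $z$ is the point of $B$ nearest to $x$.)

**Proof of (a).** We use induction on $|N|$. If $N=\emptyset$, then $x=C(\omega)=(1)=b^\emptyset$.

Let $N\ne\emptyset$ and take any $\omega\in H_N$, so that $V=V(\omega)$ is a proper subset of $N$. The restriction $(x_R)_{R\subseteq V}$ is coherent, because a Dutch book against it would be one against $x$. By induction there is a probability vector $(p_A)_{A\subseteq V}$ with

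$$x_R=\sum_{A\subseteq V}p_A\,[R\subseteq A]\qquad(R\subseteq V).$$

Substituting this in (1) gives, for every $S\subseteq N$,

$$C_S(\omega)=\sum_{A\subseteq V}p_A\,[S\cap V\subseteq A]\,[S\setminus V\subseteq T]=\sum_{A\subseteq V}p_A\,[S\subseteq A\cup T].\tag{2}$$

Thus $C(\omega)=\sum_A p_A\,b^{A\cup T}$ lies in $B_N$.

If $x\notin B_N$, separation now gives $s$ with $s\cdot(C(\omega)-x)>0$ for every $\omega\in H_N$. The dummy coordinate contributes zero, so the stakes $(s_S)_{S\neq\emptyset}$ form a Dutch book. Hence $x\in B_N$. Finally, if $\omega\notin H_N$, then $C(\omega)=x\in B_N$. ∎

**Proof of (b).** Write $x=\sum_Ap_A\,b^A$, with $p$ a probability vector. By (1), $C(\omega_A)=b^A$. Therefore every gain $G$ satisfies $\sum_Ap_A\,G(\omega_A)=0$, and so $G(\omega_A)\le0$ for some $A$. Since $\omega_A$ lies in every $H_i$, the bets do not form a Dutch book. ∎

## 4. The other forms of the theorem

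### Linear inequalities

The equation $x=\sum_Ap_A\,b^A$ is the triangular system

$$x_S=\sum_{A\supseteq S}p_A\qquad(S\subseteq N).$$

By Möbius inversion, its unique solution is $p_A=\sum_{S\supseteq A}(-1)^{|S\setminus A|}x_S$. The equation for $S=\emptyset$ says that $\sum_Ap_A=1$. Theorem 1 therefore gives the explicit description in [3, Section 6].

**Corollary 2.** *Under (L), an assessment $x$ is coherent if and only if*

$$\sum_{S:\,A\subseteq S\subseteq N}(-1)^{|S\setminus A|}\,x_S\ge0\qquad\text{for every }A\subseteq N.$$

### Conditional constituents

Introduce *literals* $1,\bar1,\dots,n,\bar n$, where $i$ stands for $E_i|H_i$ and $\bar i$ stands for $\overline{E_i}|H_i$. A *term* is a set of literals containing no pair $i,\bar i$. It is *complete* if it contains one literal for every index.

Given prices $x_S$ for all terms, with $x_\emptyset=1$, formula (1) defines $C_S$ for every term. Here $T$ and $V$ are the sets of true and void *literals*. Coherence is defined as before, with $H_{\bar i}=H_i$.

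Under (L), the conditional constituents of [3] are the $C_D$ with $D$ complete. Their payoffs involve the prices of their subterms. As in [3], these prices are part of the assessment that is required to be coherent.

For a complete term $D$, put $b^D_S=[S\subseteq D]$ for every term $S$. Let $B_N^{\pm}$ be the convex hull of these $2^n$ points.

**Theorem 3.** *If an assessment $x$ on all terms is coherent, then $x$ and all its payoff vectors lie in $B_N^\pm$. Under (L), every $x\in B_N^\pm$ is coherent.*

*Proof.* Use induction on $|N|$, the empty case being trivial. At $\omega\in H_N$, the void indices form a proper subset $U$ of $N$. The set $V$ consists of both literals of each index in $U$, while $T$ consists of exactly one literal of each index outside $U$.

By induction, $x_R=\sum_Ap_A[R\subseteq A]$ for all terms $R\subseteq V$, where $p$ is a probability vector on the complete terms $A$ over $U$. Computation (2) holds with $A$ ranging over these terms, and each $A\cup T$ is complete over $N$. Hence $C(\omega)\in B_N^\pm$. Separation gives $x\in B_N^\pm$ as before, and $C(\omega)=x$ outside $H_N$.

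Under (L), each $b^D$ is the payoff vector at a world lying in every $H_i$. The averaging argument for Theorem 1(b) then gives the converse. ∎

If $x=\sum_Dp_D\,b^D$, reading the coordinate $D$ gives $p_D=x_D$. Under (L), coherence is therefore equivalent to

$$x_D\ge0\ \text{ for all complete }D,\qquad \sum_Dx_D=1,\qquad x_S=\sum_{D\supseteq S}x_D\ \text{ for all terms }S.$$

So the prices of the constituents may be any point of the simplex, and they determine all other prices by summation. This is Theorem 16 of [3].

Moreover, for coherent $x$, every affine identity satisfied by all the points $b^D$ is satisfied by every payoff vector. If neither $i$ nor $\bar i$ belongs to the term $S$, this gives

$$C_S=C_{S\cup\{i\}}+C_{S\cup\{\bar i\}}.$$

Likewise,

$$\sum_DC_D=1,\qquad C_{\{\bar1,\dots,\bar n\}}=\sum_{S\subseteq N}(-1)^{|S|}C_S.$$

These are the decomposition, partition and inclusion–exclusion formulas on which the original proof was built.

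## 5. Condition (L) is optimal

Condition (L) is weaker than logical independence. For example, it allows $H_1=\dots=H_n$, a case treated for $n=3$ in [2, Theorem 16]. It cannot be weakened further. We return to the notation of Section 2.

**Proposition 4.** *Let $n\ge1$. The set of coherent assessments equals $B_N$ if and only if (L) holds.*

*Proof.* Sufficiency is Theorem 1. Suppose that (L) fails for some $A\subseteq N$. Put $A'=N\setminus A$ and

$$x=\tfrac12\bigl(b^A+b^{A'}\bigr)\in B_N.$$

We construct a Dutch book against $x$.

By triangularity, the points $b^R$ with $R\subseteq N$ are linearly independent. We can therefore choose $s$ with

$$s\cdot b^A=-1,\qquad s\cdot b^{A'}=1,\qquad s\cdot b^R=2\ \text{ for all other }R.$$

Then $s\cdot x=0$. For $\omega\in H_N$, formula (1) gives

$$C(\omega)=\tfrac12\bigl(b^{(A\cap V)\cup T}+b^{(A'\cap V)\cup T}\bigr).$$

The two sets in the superscripts agree on the nonempty set $N\setminus V$, so they are not the complementary pair $A,A'$. Nor are both equal to $A$, since that would force $V=\emptyset$ and $T=A$, which we have excluded. In every remaining case $s\cdot C(\omega)\ge\frac12$.

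Thus the gain $s\cdot(C(\omega)-x)$ is positive throughout $H_N$, and $x$ is incoherent. ∎

## References

1. A. Gilio and G. Sanfilippo, *Conditional random quantities and compounds of conditionals*, Studia Logica 102 (2014). arXiv:1304.4990.
2. A. Gilio and G. Sanfilippo, *Generalized logical operations among conditional events*, Applied Intelligence 49 (2019). arXiv:1804.10447.
3. A. Gilio and G. Sanfilippo, *Algebraic aspects and coherence conditions for conjoined and disjoined conditionals*, International Journal of Approximate Reasoning 126 (2020), doi:10.1016/j.ijar.2020.08.004. arXiv:1909.11996.
4. A. Gilio and G. Sanfilippo, *Compound conditionals, Fréchet-Hoeffding bounds, and Frank t-norms*, International Journal of Approximate Reasoning 136 (2021). arXiv:2010.14382.
5. T. Flaminio, A. Gilio, L. Godo and G. Sanfilippo, *Compound conditionals as random quantities and Boolean algebras*, Proceedings of KR 2022. arXiv:2204.14131.
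6. T. Flaminio, A. Gilio, L. Godo and G. Sanfilippo, *On conditional probabilities and their canonical extensions to Boolean algebras of compound conditionals*, International Journal of Approximate Reasoning 159 (2023), 108943.
7. B. de Finetti, *Theory of Probability*, Vol. 1, Wiley, 1974.
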